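\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{nothm}{Theorem}
\newtheorem*{nocor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
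\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\T}{\textnormal{T}}
\newcommand{\aff}{\textnormal{aff}}
\newcommand{\ad}{\textnormal{ad}}
\newcommand{\Fr}{\textnormal{Fr}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\GSp}{\textnormal{GSp}}
\newcommand{\Gal}{\textnormal{Gal}}

\begin{document}

\title[The numerical Langlands correspondence for Hecke modules]{The numerical Langlands correspondence for supersingular Hecke modules of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field whose residue field has size $q$ and characteristic $p$. Let $G$ be an isotropic inner form of an unramified group over $F$ with irreducible root system, connected center and simply connected derived subgroup. We compare the simple supersingular modules of the pro-$p$-Iwahori-Hecke algebra of $G$ in characteristic $p$ with discrete tame inertial types, enhanced by a character of a centralizer. Our first result is a numerical Langlands correspondence between these two sets. It holds for all $q$ when $G$ is simply laced, and in the other types we compute the exact defect. Our second result is an explicit correspondence for generic modules over split groups of every type, compatible with twists, central characters and Serre weights.
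\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mod-$p$ Local Langlands Program seeks to describe smooth $\fpb$-representations of a $p$-adic reductive group by Galois parameters with values in the dual group. For $\GL_2(\qp)$ such a description is due to Breuil and Colmez (\cite{Br03}, \cite{Co10}). For almost every other group the supersingular representations, which should match the irreducible parameters, have resisted classification, and \cite{BP12} indicates that there are far too many of them.

Hecke modules behave better. Let $F$ be a nonarchimedean local field with residue field of size $q$ and characteristic $p$, let $G$ be the group of $F$-points of a connected reductive group, and let $\cH$ be its pro-$p$-Iwahori-Hecke algebra over $\fpb$. The simple supersingular $\cH$-modules have been classified (\cite{Oll14}, \cite{Vig17}), and up to unramified twist they are finite in number. For $G=\GL_n(F)$, Vign\'eras and Ollivier (\cite{Vig05}, \cite{Oll10}) established the \emph{numerical Langlands correspondence}
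\begin{equation}\label{gln}
\#\left\{\begin{array}{c}\text{simple supersingular}\\ \text{$\cH$-modules of dimension $n$}\end{array}\right\}
=\#\left\{\begin{array}{c}\text{irreducible mod-$p$ Galois}\\ \text{representations of dimension $n$}\end{array}\right\},
\end{equation}
both sides being taken up to unramified twist. Gro\ss e-Kl\"onne realized \eqref{gln} by a functor (\cite{GK16}, \cite{GK20}). Kozio\l\ proved an analog for $\SL_n(F)$, in which packets of modules are matched with projective representations (\cite{Koz16}).

The question of a correspondence for other groups is raised in the introductions of \cite{Oll14} and \cite{GK20}. As far as we know, no numerical statement has been proposed outside of type $A$. The recent work \cite{Sch26} studies the center of $\cH$ for all split groups, but its application to Galois representations is again to $\GL_n$. In fact, the literal analog of \eqref{gln} is false. For $\GSp_4(F)$ there are about $\frac12q^3$ classes of supersingular modules, and only about $\frac38q^3$ classes of irreducible parameters.

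We show here that the missing ingredient is the one familiar from complex representations: a parameter must be enhanced by a character of its centralizer. Let $G$ be an inner form of an unramified group, isotropic modulo its center, with irreducible root system $\Phi$. We assume that the center is connected and the derived subgroup is simply connected. This hypothesis is customary in the theory of Serre weights (\cite{GHS18}), and it places no restriction on the adjoint group. There is no assumption on $p$ or on the characteristic of $F$.

Let $\tau$ be a tame inertial type with values in the dual group $\hG(\fpb)$. Frobenius acts on the center of the centralizer of $\tau$, and we let $S_\tau$ denote the group of fixed points. We call $\tau$ \emph{discrete} if $S_\tau$ is finite modulo the center of $\hG$. An \emph{enhancement} of $\tau$ is a character of $S_\tau$ whose restriction to the center is the Kottwitz invariant of $G$. Irreducible parameters up to unramified twist are exactly the discrete types whose centralizer is a torus, and $S_\tau$ is then the centralizer of the parameter. Let $\ell\in\{1,2,3\}$ be the ratio of the squared lengths of the long and short roots of $\Phi$. Our main result is the following.

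\begin{nothm}[Theorem \ref{main}]
Suppose that $\Phi$ is simply laced or, more generally, that $(\ell,q-1)=1$. Then
$$
\#\left\{\begin{array}{c}\text{simple supersingular $\cH$-modules,}\\ \text{up to unramified twist}\end{array}\right\}
=\#\left\{\begin{array}{c}\text{enhanced non-central discrete}\\ \text{tame inertial types}\end{array}\right\}.
$$
Outside of type $D_{2m}$, there is a bijection between these sets which takes the dimension of a module to the degree of a type (Definition \ref{deftype}).
\end{nothm}

For $\GL_n(F)$ this contains \eqref{gln}. It also applies to $\GL_m(D)$, to unramified unitary groups, and to groups of types $D$ and $E$. We prove it by finding closed formulas for both sides, valid for every $\Phi$ and $q$. The two formulas have the same shape, but the first involves the comarks of the affine Dynkin diagram and the second involves the marks. This has two further consequences.

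\begin{nocor}[Corollaries \ref{JL} and \ref{defect}]\hfill
\begin{enumerate}
\item In every type, all isotropic inner forms of $G$ have the same number of simple supersingular modules up to unramified twist.
\item For an inner form of a split group, the equality in the theorem holds if and only if $(\ell,q-1)=1$ or $\Phi$ has type $C_2$. In all other cases the difference is given by an explicit formula.
\end{enumerate}
\end{nocor}

The bijection in the theorem comes from counting. It cannot be expected to be natural: already for $\GL_3(F)$ with $q\equiv1\pmod 3$, no bijection matches central characters with determinants (Proposition \ref{gl3}). In Section \ref{packets} we show that this difficulty, as well as the defect in the corollary, concerns only a proportion $O(1/q)$ of the modules.

\begin{nothm}[Theorem \ref{explicit}]
Let $G$ be split, with irreducible root system of any type, simply connected derived subgroup, and arbitrary center. There is an explicit injection from generic simple supersingular $\cH$-modules, up to unramified twist, to enhanced irreducible types. Its image contains all sufficiently generic ones, and it is compatible with twists, central characters and Serre weights.
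\end{nothm}

We now describe the proofs and their sources. Section \ref{weyl} evaluates two sums attached to the affine Dynkin diagram; integers of the same kind occur in the work of Borel--Friedman--Morgan on almost commuting elements (\cite{BFM02}). In Section \ref{algs} the first sum is seen to count Hecke modules. The main work is in Section \ref{galois}. There we glue the semisimple classes of the duals of the parahoric quotients of $G$ into a finite cell complex, and compute Lefschetz numbers on it in two ways. The first computation isolates the enhanced discrete types. The second uses Brauer's permutation lemma to pass from semisimple classes to mod-$p$ representations, and produces the second sum.

Gluing such classes along the building, and indexing the result by inertial types with a character, is due to Lanard (\cite{La21}), who used it to decompose depth zero representations in characteristic different from $p$. Alternating sums over the faces of an alcove go back to the Euler--Poincar\'e functions of \cite{Kot88}. The explicit correspondence rests on a tiling theorem of Waldspurger and Meinrenken (\cite{Wa07}, \cite{Me09}). We do not construct a functor, and we do not treat ramified groups.

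\section{Notation}\label{notation}

Let $k$ be the residue field of $F$ and $\varpi$ a uniformizer. We identify the residue field of a separable closure $\overline F$ with $\fpb$. We write $\varphi$ for Euler's function, $(a,b)$ for the greatest common divisor, and $[a]=(q^a-1)/(q-1)$ for $a\geq0$.

Let $\bG^*$ be an unramified connected reductive $F$-group, with root datum $(X,\Phi,Y,\Phi^\vee)$ and simple roots $\alpha_1,\dots,\alpha_r$. We assume that $\Phi$ is irreducible. Arithmetic Frobenius acts on the based root datum by an automorphism $\delta_0$ of finite order. Let $Q\subset X$ and $Q^\vee\subset Y$ be the root and coroot lattices, and let $P$ and $P^\vee$ be the weight and coweight lattices of $\Phi$. Until Section \ref{packets} we assume that the center of $\bG^*$ is a torus and that its derived subgroup is simply connected. This means that $X/Q$ and $Y/Q^\vee$ are torsion-free, or equivalently that $Y\to P^\vee$ and $X\to P$ are surjective.

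Finally, $\bG$ is an inner form of $\bG^*$ which is isotropic modulo its center, and $G=\bG(F)$.

\section{Weyl Groups}\label{weyl}

Let $W$ be the Weyl group of $\Phi$. The group $\tW=Y\rtimes W$ acts on $A=Q^\vee\otimes\bbR$, an element $y\in Y$ acting as the translation $t_y$ by its image in $P^\vee$. Put $W_\aff=Q^\vee\rtimes W$, and let $C$ be the fundamental alcove. Its walls are indexed by $S=\{0,\dots,r\}$, with $-\alpha_0$ the highest root. The marks $a_i$ and comarks $a_i^\vee$ are defined by
$$\sum_{i\in S}a_i\alpha_i=0,\qquad \sum_{i\in S}a_i^\vee\alpha_i^\vee=0,\qquad a_0=a_0^\vee=1.$$
For $J\subset S$, let $Q_J$ and $Q_J^\vee$ be the lattices spanned by the $\alpha_i$ and by the $\alpha_i^\vee$ with $i\in J$. The stabilizer $\Omega$ of $C$ satisfies $\tW=W_\aff\rtimes\Omega$, and we identify it with $Y/Q^\vee$. Elements of $\tW\rtimes\langle\delta_0\rangle$ act on $X$ and $Y$ through their linear parts. Those which stabilize $C$ permute $S$, and permute the $\alpha_i$ accordingly.

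Inner forms of $\bG^*$ are classified by the $\delta_0$-coinvariants of $P^\vee/Q^\vee$, onto which $\Omega$ surjects. We may therefore fix $b\in\Omega$ such that $A$ is an apartment of $\bG$ over the maximal unramified extension of $F$, with Frobenius acting on $A$ and $\tW$ by
$$\delta:=b\delta_0$$
(see \cite{DR09}, Section 2, and \cite{KP23}, Chapters 10 and 11). Isotropy means that $\delta$ is not transitive on $S$. Put $\Omega_F=\Omega^\delta=\Omega^{\delta_0}$, and let $\oO$ be its image in $P^\vee/Q^\vee$. The kernel of $\Omega_F\to\oO$ is the cocharacter lattice of the split center of $\bG$. It is central in $\tW\rtimes\langle\delta_0\rangle$, so all actions of $\Omega_F$ below factor through $\oO$. The group $\oO$ is cyclic unless $\Phi$ has type $D_{2m}$. We set
$$c:=|\det(q\delta-1\mid Y/Q^\vee)|=|\det(q-\delta\mid X/Q)|.$$
This is the number of $k$-points of the cocenter of $\bG^*$, and it does not depend on $b$.

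For $\omega\in\Omega$, let $\cO(\omega)$ be the set of orbits of $\omega$ on $S$. The mark takes a constant value $a_O$ on each orbit $O$. Let $(m_O)\in\bbZ^{\cO(\omega)}$ be the vector $(|O|a_O)$ divided by the greatest common divisor of its entries, and set
$$r_d(\omega):=\#\{O\in\cO(\omega): d\mid m_O\},\qquad h(\omega):=\sum_{d\mid q-1}\varphi(d)\,[r_d(\omega)].$$
Define $m_O^\vee$, $r_d^\vee(\omega)$ and $h^\vee(\omega)$ in the same way using the comarks.

\begin{lem}\label{coinv}
Sending $\alpha_i$ (resp.\ $\alpha_i^\vee$) to the basis vector indexed by the orbit of $i$ gives isomorphisms
$$Q/(1-\omega)X\cong\bbZ^{\cO(\omega)}/\bbZ\cdot(m_O),\qquad Q^\vee/(1-\omega)Y\cong\bbZ^{\cO(\omega)}/\bbZ\cdot(m_O^\vee).$$
\end{lem}

\begin{proof}
Let $w$ be the linear part of $\omega$, and let $\Psi$ be the set of roots vanishing on $A^w$. Then $\Psi$ is conjugate to a subsystem spanned by simple roots, $w$ lies in its Weyl group, and $A/A^w$ is its apartment. On this apartment $\omega$ has exactly one fixed point, and it stabilizes the alcove containing the image of $C$. That alcove is a product of simplices, one for each component of $\Psi$, and $\omega$ preserves each factor. As the fixed point is unique, $\omega$ permutes the walls of each simplex cyclically.

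An affine Dynkin diagram with a transitive automorphism has type $\widetilde A_{e-1}$ for some $e$, and $w$ acts on the corresponding component with characteristic polynomial $(t^e-1)/(t-1)$. Hence the determinant of $1-w$ on the span of $\Psi$ is the index of the root lattice $Q(\Psi)$ in the weight lattice $P(\Psi)$. The inclusion $(1-w)P(\Psi)\subset Q(\Psi)$ is thus an equality. Since $X\to P\to P(\Psi)$ is surjective, we get $(1-\omega)X=Q(\Psi)$, which is a direct summand of $Q$.

So $Q/(1-\omega)X$ is torsion-free of rank $\dim A^w=|\cO(\omega)|-1$. It is generated by the classes of the $\alpha_i$, which depend only on the orbit $O$ of $i$ and satisfy $\sum_O|O|a_O\alpha_O=0$. This gives the first isomorphism. The second follows in the same way from $\Psi^\vee$.
\end{proof}

\begin{propn}\label{sums}
Let $\omega\in\Omega_F$, and let $J$ run over the proper subsets of $S$ stable under $\delta$ and $\omega$. Then
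\begin{align*}
\sum_J\big|X/(Q_J+(1-\omega)X+(q-\delta)X)\big|&=c\,h(\omega),\\
\sum_J\big|Y/(Q_J^\vee+(1-\omega)Y+(q\delta-1)Y)\big|&=c\,h^\vee(\omega).
\end{align*}
\end{propn}

\begin{proof}
Fix $J$, let $K$ be the set of $\omega$-orbits in $S\smallsetminus J$, and let $e$ be the greatest common divisor of the $m_O$ with $O\in K$. By Lemma \ref{coinv}, the group $B=X/(Q_J+(1-\omega)X)$ is an extension of the lattice $X/Q$ by $\bbZ^K/\bbZ\cdot(m_O)_{O\in K}$. Its torsion subgroup is cyclic of order $e$, generated by the $\delta$-invariant vector $(m_O/e)_{O\in K}$. The cokernel of $q-\delta$ on $B$ therefore has order
$$(e,q-1)\cdot|\det(q-\delta\mid B\otimes\bbR)|=c\cdot\frac{(e,q-1)}{q-1}\prod_o(q^{|o|}-1),$$
where $o$ runs over the $\delta$-orbits in $K$. Write $(e,q-1)=\sum_{d\mid(e,q-1)}\varphi(d)$ and sum over $J$. For fixed $d\mid q-1$, the set $K$ runs over the nonempty $\delta$-stable subsets of $\{O:d\mid m_O\}$, and the products add up to $q^{r_d(\omega)}-1$. This proves the first formula, and the proof of the second is identical.
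\end{proof}

\section{Pro-$p$-Iwahori-Hecke Algebras}\label{algs}

\subsection{Supersingular Hecke Modules}
Let $I(1)$ be the pro-$p$ radical of the Iwahori subgroup of $G$ attached to $C$, and let $\cH=\fpb[I(1)\backslash G/I(1)]$. All modules are right modules. The quotient of the Iwahori subgroup by $I(1)$ is the group $T(k)$ of $k$-points of a torus with cocharacter lattice $Y$ and Frobenius $q\delta$. We identify it with $Y/(q\delta-1)Y$, a group of order prime to $p$.

The simple affine reflections of $G$ correspond to the $\delta$-orbits $o\subset S$. The affine subalgebra $\cH_\aff$ is generated by the $\T_t$ with $t\in T(k)$, together with one element $\T_{n_o}$ for each $o$. The quadratic relation for $\T_{n_o}$ involves the sum of the $\T_t$ over the image of $Q_o^\vee$ in $T(k)$. The algebra $\cH$ is generated by $\cH_\aff$ and the group $\Omega_F(1)$ of length zero elements, which is an extension of $\Omega_F$ by $T(k)$.

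We use the following classification. A convenient summary is in Section 2 of \cite{Ab17}.

\begin{thm}[\cite{Oll14}; \cite{Vig17}, Theorem 1.6]\label{class}\hfill
\begin{enumerate}
\item The characters of $\cH_\aff$ are indexed by pairs $(\lambda,J)$, where $J\subset S$ is $\delta$-stable and $\lambda:T(k)\to\fpb^\times$ is a character trivial on the image of $Q_J^\vee$. The character $\chi_{\lambda,J}$ sends $\T_t$ to $\lambda(t)^{-1}$, and it is nonzero on $\T_{n_o}$ exactly when $o\subset J$. Conjugation by $\Omega_F(1)$ induces the natural action of $\Omega_F$ on pairs.
\item Call $\chi_{\lambda,J}$ supersingular unless $\lambda$ is trivial on the image of $Q^\vee$ and $J\in\{\emptyset,S\}$. The simple supersingular $\cH$-modules are the modules
$$(\chi\otimes V)\otimes_{\cH_\aff\cdot\Omega_F(1)_\chi}\cH.$$
Here $\chi$ is supersingular, $\Omega_F(1)_\chi$ is its stabilizer, and $V$ is a finite-dimensional irreducible representation of $\Omega_F(1)_\chi$ on which $T(k)$ acts through $\chi$. The pair $(\chi,V)$ is unique up to conjugation.
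\end{enumerate}
\end{thm}

The quotient of $G$ by the subgroup generated by its parahoric subgroups is $\Omega_F$. Characters of this quotient are called \emph{unramified}. They act on $\cH$-modules by twisting, and we call the orbits \emph{twist classes}.

\begin{propn}\label{twist}
Restriction to $\cH_\aff$ gives a bijection between twist classes of simple supersingular $\cH$-modules and $\oO$-orbits of supersingular characters. If $\oO$ is cyclic, the dimension of a module is the size of its orbit.
\end{propn}

\begin{proof}
Evaluation at $\varpi^{-1}$ lifts the kernel of $\Omega_F\to\oO$ to a central subgroup $Z$ of $\Omega_F(1)$. The group $T(k)\times Z$ has finite index in $\Omega_F(1)_\chi$, so inducing from it shows that some $V$ exists. Given two choices $V$ and $V'$, the space $\textnormal{Hom}(V,V')$ is a finite-dimensional representation of the abelian group $\Omega_F(1)_\chi/T(k)$, and so contains an eigenvector. Thus $V'$ is the twist of $V$ by a character of a subgroup of $\Omega_F$, and this character extends to $\Omega_F$.

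If $\oO$ is cyclic, the image of $\Omega_F(1)_\chi$ in $\GL(V)$ is generated by scalars and one further element. Hence $\dim V=1$.
\end{proof}

\subsection{Counting Modules}
Let $\cX$ be the $\oO$-set of pairs $(\lambda,J)$ as in Theorem \ref{class} with $J\neq S$.

\begin{propn}\label{heckecount}
We have $|\cX^\omega|=c\,h^\vee(\omega)$ for $\omega\in\Omega_F$. The set $\cX$ consists of the supersingular characters together with $c$ further points, each fixed by $\oO$.
\end{propn}

\begin{proof}
A pair is fixed by $\omega$ if and only if $J$ is $\omega$-stable and $\lambda$ is trivial on $(1-\omega)Y$. The first claim is therefore the second formula of Proposition \ref{sums}. The further points are the $(\lambda,\emptyset)$ with $\lambda$ a character of $Y/(Q^\vee+(q\delta-1)Y)$.
\end{proof}

\section{Galois Groups and Inertial Types}\label{galois}

\subsection{Enhanced Types}
Let $\gal_F=\Gal(\overline F/F)$, let $\ii_F$ be the inertia subgroup, and fix an arithmetic Frobenius element $\Fr$. Let $\hG$ be the dual group over $\fpb$, with maximal torus $\hT=\textnormal{Hom}(Y,\fpb^\times)$ and with its pinned action of $\delta_0$. A \emph{parameter} is a continuous homomorphism $\phi:\gal_F\to\hG(\fpb)\rtimes\langle\delta_0\rangle$ lifting the unramified map $\Fr\mapsto\delta_0$. It is \emph{irreducible} if its image normalizes no proper parabolic subgroup of $\hG$. A \emph{tame inertial type}, or simply a \emph{type}, is a $\hG$-conjugacy class of homomorphisms $\tau:\ii_F\to\hG(\fpb)$ which are trivial on wild inertia and extend to parameters.

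Evaluation at a fixed generator of tame inertia identifies types with $W$-orbits of elements $s\in\hT$ such that $\sigma(s)=s^q$ for some $\sigma\in W\delta_0$. For any $s\in\hT$, put
$$\Phi_s:=\{\alpha\in\Phi:s(\alpha^\vee)=1\},$$
and let $W_s$ and $Q_s^\vee$ be the Weyl group and the coroot lattice of $\Phi_s$. Note that $\Phi_{s^q}=\Phi_s$. The derived subgroup of $\hG$ is simply connected, so the centralizer $L_\tau$ of $\tau$ is connected (\cite{St68}, Theorem 8.2), and $W_s$ is the full stabilizer of $s$ in $W$. The scheme-theoretic center $Z_\tau$ of $L_\tau$ has character group $\Lambda_s:=Y/Q_s^\vee$. Conjugation by $\phi(\Fr)$ defines an automorphism of $Z_\tau$ which does not depend on the extension $\phi$ of $\tau$. It acts on $\Lambda_s$ by $\sigma$.

\begin{defn}\label{deftype}
Let $S_\tau$ be the group scheme $Z_\tau^{\Fr}$, whose character group is the group of coinvariants $(\Lambda_s)_\sigma$.
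\begin{enumerate}
\item We say $\tau$ is \emph{discrete} if $S_\tau/Z(\hG)^{\Fr}$ is finite, that is, if $\sigma$ fixes no nonzero vector of $(Q^\vee/Q_s^\vee)\otimes\bbR$. We say $\tau$ is \emph{central} if $L_\tau=\hG$.
\item An \emph{enhancement} of $\tau$ is a character of $S_\tau$ whose restriction to $Z(\hG)^{\Fr}$ is the class of $b$ in $X^*(Z(\hG)^{\Fr})=\Omega_\delta$.
\item The \emph{degree} of a discrete type is the index in $\Omega_F$ of the image of the invariants $\Lambda_s^\sigma$.
\end{enumerate}
\end{defn}

For $\GL_n$, the discrete types are the $\rho^{\oplus n/d}|_{\ii_F}$, with $\rho$ an irreducible Galois representation of dimension $d\mid n$. Such a type has degree $d$ and a single enhancement. In general we have the following description of irreducible parameters (compare \cite{Lin23}).

\begin{lem}\label{irred}
A parameter $\phi$ is irreducible if and only if $\tau=\phi|_{\ii_F}$ is a discrete tame type and $L_\tau$ is a torus. In that case $S_\tau$ is the centralizer of $\phi$, and $\tau$ determines $\phi$ up to conjugation and unramified twist.
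\end{lem}

\begin{proof}
Suppose that $\phi$ is irreducible. By \cite{BT71}, its image normalizes no nontrivial unipotent subgroup of $\hG$. Hence $\phi$ is tame. Moreover, $\phi(\Fr)$ normalizes a Borel subgroup of $L_\tau$ (\cite{St68}, Theorem 7.2), whose unipotent radical must then be trivial. So $L_\tau=\hT$. If $\tau$ were not discrete, a nonzero $\sigma$-invariant element of $Q$ would define a proper parabolic subgroup normalized by $\phi$.

Conversely, let $\tau$ be discrete with $L_\tau=\hT$. A parabolic subgroup normalized by $\phi$ contains a maximal torus through $s$, which must be $\hT$. The sum of the roots of its unipotent radical is $\sigma$-invariant, hence zero, so the subgroup is $\hG$. Finally, two extensions of $\tau$ differ at $\Fr$ by an element of $\hT$, and $\hT=Z(\hG)\cdot(1-\sigma)\hT$.
\end{proof}

We call the types in Lemma \ref{irred} \emph{irreducible}.

Next we express enhancements in terms of the affine Weyl group. For $s\in\hT$, put $W_{\aff,s}=Q_s^\vee\rtimes W_s$. This group is generated by the reflections in $W_\aff$ whose root lies in $\Phi_s$. By a \emph{pair} we now mean a pair $(s,\cc)$, where $s\in\hT$ and $\cc$ is a coset of $W_{\aff,s}$ contained in
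$$\{g\in W_\aff\,\delta: g(s)=s^q\}.$$
The elements of this set normalize $W_{\aff,s}$, so left and right cosets agree. The group $W_\aff\rtimes\Omega_F$ acts on pairs by conjugation. Let $\cP$ be the set of $W_\aff$-orbits of those pairs for which $s$ defines a discrete type. It is an $\oO$-set.

\begin{lem}\label{orbits}
The $\oO$-orbits in $\cP$ are in bijection with the enhanced discrete types, and the size of an orbit is the degree of its type. There are $c$ enhanced central types, each of degree $1$.
\end{lem}

\begin{proof}
Fix $s$ and $\sigma$. The elements $g\in\tW\delta_0$ with $g(s)=s^q$ are those of the form $t_yv\sigma$, with $y\in Y$ and $v\in W_s$. The $W_{\aff,s}$-coset of $g$ is given by the class of $y$ in $\Lambda_s$, and $g$ lies in $W_\aff\delta$ if and only if $y$ maps to $b\in\Omega$. The stabilizer of $s$ in $\tW$ is $Y\rtimes W_s$. The group $W_s$ acts trivially on cosets, while $t_z$ acts by $y\mapsto y+(1-\sigma)z$. Moreover, $t_z$ lies in $W_\aff\rtimes\Omega_F$ if and only if $(1-\sigma)z$ maps to zero in $\Omega$.

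A class in $(\Lambda_s)_\sigma$ lying over the class of $b$ in $\Omega_\delta$ has a representative mapping to $b$ itself. It follows that the orbits of $W_\aff\rtimes\Omega_F$ on the pairs lying over $Ws$ are exactly such classes, that is, the enhancements. The same description shows that the stabilizer in $\Omega_F$ of a $W_\aff$-orbit is the image of $\Lambda_s^\sigma$.

The central types correspond to the characters $s$ of $Y/Q^\vee$ with $\delta(s)=s^q$. There are $c$ of these, and each admits the single coset $\cc=W_\aff\delta$.
\end{proof}

\subsection{Counting Types}
Let $I\subsetneq S$ be $\delta$-stable. Let $C_I$ be the face of $C$ whose closure is cut out by the walls in $I$, and let $W_I\subset W_\aff$ be its stabilizer. We identify $W_I$ with its group of linear parts, which is the Weyl group of the root system $\Phi_I$ with base $\{\alpha_i\}_{i\in I}$. Define $\cC_I$ to be the set of $W_I$-orbits of pairs $(s,\cc)$ such that $\cc$ meets $W_I\delta$. Here $s$ need not be discrete.

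\begin{lem}\label{finite}
The set $\cC_I$ is finite. If $\omega\in\Omega_F$ stabilizes $I$, then
$$|\cC_I^\omega|=\sum_{J}\big|X/(Q_J+(1-\omega)X+(q-\delta)X)\big|,$$
where $J$ runs over the subsets of $I$ stable under $\delta$ and $\omega$.
\end{lem}

\begin{proof}
The group $W_I\cap W_{\aff,s}$ is the stabilizer of a point in an affine reflection group, so it is generated by the reflections it contains. It is therefore the Weyl group $W_{I,s}$ of $\Phi_I\cap\Phi_s$. Thus $\cC_I$ is the set of $W_I$-orbits of $(s,gW_{I,s})$, where $g\in W_I\delta$ and $g(s)=s^q$.

Let $\bH$ be the connected reductive $k$-group with maximal torus $\hT$, simple roots $\{\alpha_i^\vee\}_{i\in I}$, and Frobenius $\mathsf F$ acting on $X_*(\hT)=X$ by $q\delta^{-1}$. Since $\omega$ commutes with $\delta$, it defines a pinned $k$-automorphism of $\bH$. Given a semisimple $\gamma\in\bH(k)$, choose an $\mathsf F$-stable maximal torus $x\hT x^{-1}$ containing it. Put $s=x^{-1}\gamma x$, let $v\in W_I$ be the class of $x^{-1}\mathsf F(x)$, and put $g=\delta v^{-1}$. Then $g(s)=s^q$.

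By Lang's theorem, every such $(s,g)$ arises, and its $W_I$-orbit determines $\gamma$ and the torus up to simultaneous $\bH(k)$-conjugacy. The connected centralizer of $s$ has Weyl group $W_{I,s}$. Lang's theorem for this centralizer shows that, as the torus through $\gamma$ varies, $g$ runs over one coset of $W_{I,s}$. We obtain an $\omega$-equivariant bijection between $\cC_I$ and the set of semisimple conjugacy classes of $\bH(k)$ (cf.\ \cite{DL76}, Section 5).

These are the $p$-regular classes, and the Brauer character table is invertible. Hence $|\cC_I^\omega|$ is also the number of irreducible $\fpb$-representations of $\bH(k)$ fixed by $\omega$. Such a representation has a unique line fixed by the unipotent radical of the standard Borel subgroup. It is classified by the character $\psi$ of $\hT(k)=X/(q-\delta)X$ on this line, together with the type $J$ of the parabolic subgroup stabilizing the line. The pairs which occur are those with $J\subset I$ stable under $\delta$ and $\psi$ trivial on the image of $Q_J$ (\cite{Cu70}; \cite{CE04}, Theorem 6.12). Counting the pairs fixed by $\omega$ gives the formula.
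\end{proof}

\begin{thm}\label{galcount}
We have $|\cP^\omega|=c\,h(\omega)$ for every $\omega\in\Omega_F$.
\end{thm}

\begin{proof}
For a pair $(s,\cc)$, let $B(s,\cc)\subset A$ be the set of points fixed by some element of $\cc$. Let $\cZ$ be the quotient by $W_\aff$ of the disjoint union of the spaces $B(s,\cc)$, taken over all pairs. The group $\Omega_F$ acts on $\cZ$. We compute the Lefschetz number $L(\omega)$ of $\omega$ on $H_*(\cZ,\mathbb Q)$ in two ways.

\emph{Step 1: cells.} The closure $\overline C$ is a strict fundamental domain for $W_\aff$. A point of $\overline C$ is fixed by an element of $W_\aff\delta$ if and only if it is fixed by $\delta$. If such a point lies in $C_I$, then $I$ is $\delta$-stable, and the elements of $W_\aff\delta$ fixing the point form the coset $W_I\delta$. Each $B(s,\cc)$ is thus a closed union of $W_\aff$-translates of the open simplices $C_I^\delta$. It follows that $\cZ$ is a finite CW complex, with one open cell $C_I^\delta\times\{e\}$ for each $\delta$-stable $I\subsetneq S$ and each $e\in\cC_I$.

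The vertices of $C_I^\delta$ correspond to the $\delta$-orbits in $S\smallsetminus I$. Suppose that there are $n$ of them, that $\omega$ stabilizes $I$, and that it permutes them in $n(I)$ cycles. Then the cell has dimension $n-1$, and $\omega$ multiplies its orientation by $(-1)^{n-n(I)}$. The Hopf trace formula gives
$$L(\omega)=\sum_I(-1)^{n(I)-1}|\cC_I^\omega|,$$
the sum being over the $I\subsetneq S$ stable under $\delta$ and $\omega$. Now insert Lemma \ref{finite}. For fixed $J$, the sum of $(-1)^{n(I)-1}$ over the $I\supset J$ is $\sum_{j\geq1}(-1)^{j-1}\binom{n(J)}{j}=1$. By Proposition \ref{sums}, we conclude that $L(\omega)=c\,h(\omega)$.

\emph{Step 2: pieces.} The space $\cZ$ is a disjoint union of subcomplexes $\cZ(s,\cc)$, indexed by the $W_\aff$-orbits of pairs. Only the orbits fixed by $\omega$ contribute to $L(\omega)$. Fix such an orbit, with representative $(s,\cc)$. Let $\Gamma\subset\Gamma'$ be the stabilizers of $(s,\cc)$ in $W_\aff$ and in $W_\aff\rtimes\Omega_F$, taken modulo $W_{\aff,s}$. By the proof of Lemma \ref{orbits},
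$$\Gamma=(Q^\vee/Q_s^\vee)^\sigma,\qquad\Gamma'=\Lambda_s^\sigma.$$
In particular, $\Gamma'$ is abelian.

Let $\overline C_s$ be the closed alcove of $W_{\aff,s}$ containing $C$. It is a strict fundamental domain for $W_{\aff,s}$. Every coset of $W_{\aff,s}$ in its normalizer has a unique representative stabilizing $\overline C_s$, and thereby acts affinely on $\overline C_s$. Let $g_0$ be this representative for $\cc$. A point of $\overline C_s$ is fixed by an element of $\cc$ if and only if it is fixed by $g_0$. Therefore
$$\cZ(s,\cc)=K/\Gamma,\qquad\text{where $K$ is the convex set }\overline C_s^{\,g_0}.$$
The element $\omega$ acts on $K/\Gamma$ through some $\gamma\in\Gamma'$. Since $\gamma$ commutes with $\Gamma$, the homotopy $y\mapsto(1-t)y+t\gamma(y)$ of $K$ is $\Gamma$-equivariant. So the contribution of our orbit to $L(\omega)$ is the Euler characteristic $\chi(K/\Gamma)$.

\emph{Step 3: Euler characteristics.} Let $A_s\subset A$ be the subspace on which $\Phi_s$ vanishes. It is isomorphic to $(Q^\vee/Q_s^\vee)\otimes\bbR$. We have $\overline C_s=\Delta\times A_s$, where $\Delta$ is a product of simplices, and $g_0$ respects this decomposition. It fixes the barycenter of $\Delta$, and it acts on $A_s$ with linear part $\sigma$.

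If $s$ is discrete, then $g_0$ has exactly one fixed point in $A_s$, so $K$ is nonempty. The group $\Gamma$ is finite, so it fixes a point of $K$. Hence $K/\Gamma$ is contractible, and $\chi(K/\Gamma)=1$.

Suppose that $s$ is not discrete. The group $\Gamma$ acts on $A_s$ by translations lying in a lattice, namely the projection of $Q^\vee$. Choose a $\sigma$-fixed vector $v\in A_s$ outside this lattice. Translation by $v$ preserves $K$ and commutes with $\Gamma$. It induces a self-map of $K/\Gamma$ which is homotopic to the identity and has no fixed point. By the Lefschetz fixed point theorem, $\chi(K/\Gamma)=0$.

Thus $L(\omega)=|\cP^\omega|$, and comparison with Step 1 proves the theorem.
\end{proof}

\section{The Numerical Correspondence}\label{numerical}

Let $n_\cH$ be the number of twist classes of simple supersingular $\cH$-modules, and let $n_\Gal$ be the number of enhanced non-central discrete types. Recall that $\ell$ is the ratio of the squared lengths of the long and short roots.

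\begin{thm}\label{main}
For every $\Phi$ and $q$, we have
$$n_\cH=c\bigg(\frac1{|\oO|}\sum_{\omega\in\oO}h^\vee(\omega)-1\bigg),\qquad
n_\Gal=c\bigg(\frac1{|\oO|}\sum_{\omega\in\oO}h(\omega)-1\bigg).$$
If $(\ell,q-1)=1$, then $n_\cH=n_\Gal$. If moreover $\oO$ is cyclic, then for every $d$ the number of twist classes of simple supersingular modules of dimension $d$ equals the number of enhanced non-central discrete types of degree $d$.
\end{thm}

\begin{proof}
By Propositions \ref{twist} and \ref{heckecount}, the set $\cX$ has $n_\cH+c$ orbits under $\oO$. By Lemma \ref{orbits}, the set $\cP$ has $n_\Gal+c$ orbits. The formulas now follow from Burnside's lemma, Proposition \ref{heckecount} and Theorem \ref{galcount}.

Each ratio $a_i/a_i^\vee$ is $1$ or $\ell$, and $\ell$ is $1$ or a prime. Hence each ratio $m_O/m_O^\vee$ is an integral power of $\ell$, and $r_d(\omega)=r_d^\vee(\omega)$ for all $d$ prime to $\ell$. If $(\ell,q-1)=1$, we get $h(\omega)=h^\vee(\omega)$ for all $\omega$, and so $n_\cH=n_\Gal$.

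A finite set with an action of a cyclic group is determined up to isomorphism by the numbers of fixed points of the elements of the group. So if $\oO$ is cyclic, then $\cX\cong\cP$ as $\oO$-sets. We remove $c$ fixed points from each side and compare the sizes of orbits, using Proposition \ref{twist} and Lemma \ref{orbits}.
\end{proof}

The next statement is a numerical Jacquet--Langlands correspondence. It needs no assumption on $\ell$.

\begin{cor}\label{JL}
The number $n_\cH$ is the same for all isotropic inner forms of $\bG^*$. If $\oO$ is cyclic, so is the number of twist classes of simple supersingular modules of any given dimension.
\end{cor}

\begin{proof}
None of $c$, $\oO$ and $h^\vee$ depends on $b$. Hence neither does the permutation character of $\cX$.
\end{proof}

\begin{cor}\label{defect}
Suppose that $\bG^*$ is split and $(\ell,q-1)>1$. Then $(n_\Gal-n_\cH)/c$ is given by the following table, in which $\epsilon=1$ if $4\mid q-1$ and $\epsilon=0$ otherwise.
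$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
B_r&C_{2m}&C_{2m+1}&F_4&G_2\\ \hline
-\frac12[r-2]&\frac12\big([2m-1]-q^{m-1}\big)&\frac12\big([2m]+[m]\big)&q^2+2\epsilon&2
\end{array}$$
In particular, $n_\cH=n_\Gal$ if and only if $\Phi$ has type $B_2=C_2$.
\end{cor}

\begin{proof}
We have $\oO=P^\vee/Q^\vee$. In types $B$ and $C$ this group is $\{1,\omega\}$, and $q$ is odd by assumption. In type $B_r$ the marks are $(1,1,2,\dots,2)$, the comarks are $(1,1,2,\dots,2,1)$, and $\omega$ exchanges the first two nodes. In type $C_r$ the marks are $(1,2,\dots,2,1)$, the comarks are all $1$, and $\omega$ reverses the diagram. This gives
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&h^\vee(1)&h(1)&h^\vee(\omega)&h(\omega)\\ \hline
B_r&[r+1]+[r-2]&[r+1]+[r-1]&[r]+[r-1]&[r]\\
C_{2m}&[2m+1]&[2m+1]+[2m-1]&[m+1]+[m]&[m+1]+[m-1]\\
C_{2m+1}&[2m+2]&[2m+2]+[2m]&[m+1]&[m+1]+[m]
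\end{array}$$
In types $F_4$ and $G_2$ the group $\oO$ is trivial. The marks are $(1,2,3,4,2)$ and $(1,2,3)$, and the comarks are $(1,2,3,2,1)$ and $(1,2,1)$. The table now follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
For $\GSp_4(F)$ with $q=3$, the formulas give $n_\cH=n_\Gal=16$. The Galois side can be listed by hand. There are five irreducible types, carrying $1,1,1,1,2$ enhancements. There are five discrete types whose centralizer has semisimple rank one, again with small packets: they carry $1,1,1,2,2$ enhancements. Finally, there are two non-central types whose centralizer has semisimple rank two, carrying $1$ and $2$ enhancements.
\end{remark}

We end this section by showing that the correspondence cannot be natural on all modules.

\begin{propn}\label{gl3}
Let $G=\GL_3(F)$ with $q\equiv1\pmod3$. There are $(q^2+q+4)/3$ twist classes of simple supersingular modules on which the scalars in $T(k)$ act trivially. The number of irreducible types with any given determinant is $(q^2+q+1)/3$ or $(q^2+q-2)/3$. Hence no bijection takes central characters to determinants, even up to a fixed twist.
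\end{propn}

\begin{proof}
The relevant $\lambda$ are the characters of $P^\vee/(q-1)P^\vee$. The numbers of pairs $(\lambda,J)$ with $|J|=0,1,2,3$ are $(q-1)^2$, $3(q-1)$, $9$ and $3$, and six of these pairs are not supersingular. This leaves $q^2+q+4$ characters. The group $\oO\cong\bbZ/3\bbZ$ acts freely on them, because $(1-\omega)Y=Q^\vee$ for a generator $\omega$.

On the other hand, the irreducible types with a given determinant correspond to the Frobenius orbits in $\mathbb F_{q^3}\smallsetminus\mathbb F_q$ with a given nonzero norm. A fiber of the norm has $q^2+q+1$ elements, of which either $0$ or $3$ lie in $\mathbb F_q$.
\end{proof}

\section{$L$-Packets of Generic Modules}\label{packets}

From now on $\bG$ is split and $b=1$. We still assume that the derived subgroup is simply connected, but the center is arbitrary. Theorem \ref{class} and Proposition \ref{twist} remain valid. Taking linear parts, we view $\oO$ and $\Omega_\ad:=P^\vee/Q^\vee$ as subgroups of $W$. The group $\Omega_\ad$ acts on twist classes of modules through conjugation by length zero elements of the adjoint group. An element of $W$ or $W_\aff$ is called \emph{elliptic} if its linear part fixes no nonzero vector of $A$.

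\subsection{Generic Modules and Types}
Give $E=Q\otimes\bbR$ a $W$-invariant Euclidean norm. Let $x\mapsto\bar x$ be the $W$-equivariant projection $X\otimes\bbR\to E$. It maps $X$ onto $P$, with kernel $X^W$. Let $D\subset E$ be the set of strictly dominant vectors which are closer to $0$ than to any other point of $P$. The translates of $D$ under $P\rtimes W$ are pairwise disjoint, and their closures cover $E$. Every $x\in D$ satisfies $0<\langle x,\beta^\vee\rangle<1$ for all positive roots $\beta$. For $N>0$, let $D_N$ be the set of points at distance greater than $N/q$ from $E\smallsetminus D$.

The characters of $T(k)$ form the group $X/(q-1)X$. We call a simple supersingular module \emph{$N$-generic} if it contains a character $\chi_{u\mu,\emptyset}$, with $u\in W$, $\mu\in X$ and $\bar\mu/(q-1)\in D_N$. By Proposition \ref{twist}, the twist classes of such modules are in bijection with the data
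\begin{equation}\label{moddata}
\big(\mu\bmod(q-1)X^W,\ \oO u\big),\qquad\bar\mu/(q-1)\in D_N,\quad\oO u\in\oO\backslash W.
\end{equation}

Let $\omega_m:\ii_F\to\fpb^\times$ be the fundamental character of order $q^m-1$. For $x=\nu/(q^m-1)$ with $\nu\in X$, put $\tau_x=\nu\circ\omega_m$. Then $\tau_x$ and $\tau_{x'}$ are conjugate if and only if $x'\in Wx+X$, and $\tau_x$ is a type if and only if $(q-w)x\in X$ for some $w\in W$. For $\mu\in X$ we write $\tau(w,\mu):=\tau_{(q-w)^{-1}\mu}$.

We call the type $\tau_x$ \emph{$N$-generic} if $x$ can be chosen with $\bar x\in D_N$. Whenever $\bar x\in D$, the stabilizer of $x$ in $X\rtimes W$ is trivial. In that case $w$ is unique, the centralizer of $\tau_x$ is $\hT$, and Definition \ref{deftype} applies. As in Lemma \ref{irred}, the type is irreducible if and only if $w$ is elliptic. Its enhancements are then the elements of $Q^\vee/(1-w)Y$. So the enhanced irreducible types $\tau_x$ with $\bar x\in D$ are in bijection with the data
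\begin{equation}\label{galdata}
\big(x\bmod X^W,\ w,\ \kappa\big),\qquad\bar x\in D,\quad w\text{ elliptic},\quad(q-w)x\in X,\quad\kappa\in Q^\vee/(1-w)Y.
\end{equation}
For fixed $N$, a lattice point count near the boundary of $D$ shows that all but a proportion $O(1/q)$ of the twist classes, and of the irreducible types, are $N$-generic.

\subsection{The Correspondence}
For $g\in W_\aff$, let $1-g$ denote the map $a\mapsto a-g(a)$ of $A$. Meinrenken's theorem (\cite{Me09}, Theorem 1.2) states that, for any open alcove $C'$,
\begin{equation}\label{tiling}
A=\bigsqcup_{g\in W_\aff}(1-g)(C').
\end{equation}
Fix a point $\xi\in A$ outside the countably many proper affine subspaces $(1-g)(A)$, with $g$ not elliptic. For $u\in W$, let $t_\kappa w$ be the unique element of $W_\aff$ such that $\xi\in(1-t_\kappa w)(u^{-1}C)$. We put $w_u=w$, and we let $\kappa_u$ be the class of $\kappa$ in $Q^\vee/(1-w)Y$.

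\begin{lem}\label{match}
The map $u\mapsto(w_u,\kappa_u)$ induces a bijection from $\oO\backslash W$ to the set of all $(w,\kappa)$ with $w\in W$ elliptic and $\kappa\in Q^\vee/(1-w)Y$. The element $w_u$ depends only on $\Omega_\ad u$.
\end{lem}

\begin{proof}
By \eqref{tiling}, each alcove $C'$ determines a unique $g$ with $\xi\in(1-g)(C')$, and $g$ is elliptic by the choice of $\xi$. Conversely, an elliptic $g$ determines a unique point $a$ with $(1-g)(a)=\xi$. If $a$ were fixed by a reflection $t\in W_\aff$, we would have $(1-gt)(a)=\xi$, and $gt$ would be elliptic as well. This is impossible, since all elliptic elements have determinant $(-1)^r$. Thus $a$ lies in an alcove, and we have a bijection between alcoves and elliptic elements of $W_\aff$.

Under this bijection, translation of $C'$ by $y\in P^\vee$ corresponds to conjugation of $g$ by $t_y$. This replaces $t_\kappa w$ by $t_{\kappa+(1-w)y}w$. Finally, $u\mapsto u^{-1}C$ identifies $\oO\backslash W$ and $\Omega_\ad\backslash W$ with the sets of alcoves modulo $Y$ and modulo $P^\vee$, respectively. Both claims follow.
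\end{proof}

Fix $\eta\in X$ with $\langle\eta,\alpha_i^\vee\rangle=1$ for $1\leq i\leq r$, and fix a set $\mathcal U$ of representatives for $\Omega_\ad\backslash W$. For $u\in\mathcal U$, choose $\nu_u\in X$ such that, for $1\leq i\leq r$, the integer $\langle\nu_u,\alpha_i^\vee\rangle$ is $0$ if $u^{-1}\alpha_i$ is positive and $1$ otherwise. Put
$$\varepsilon_u:=u^{-1}\eta+(w_u-1)u^{-1}\nu_u\in X,$$
and extend $u\mapsto\varepsilon_u$ to $W$ by making it constant on $\Omega_\ad$-cosets. To a module $\MM$ with data \eqref{moddata} we attach
$$\tau(\MM):=\tau(w_u,\mu+\varepsilon_u),\qquad\kappa(\MM):=\kappa_u.$$

Let $U$ be the unipotent radical of the positive Borel subgroup, so that $I(1)$ reduces to $U(k)$. A weight $\lambda\in X$ is \emph{$q$-restricted} if $0\leq\langle\lambda,\alpha_i^\vee\rangle\leq q-1$ for $1\leq i\leq r$. We write $L(\lambda)$ for the corresponding Serre weight, that is, the irreducible representation of $\bG(k)$ of highest weight $\lambda$.

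\begin{thm}\label{explicit}
There is a constant $N$, depending only on $\Phi$, such that $\MM\mapsto(\tau(\MM),\kappa(\MM))$ is an injection from twist classes of $N$-generic simple supersingular modules to enhanced irreducible types. Its image contains every enhanced $2N$-generic irreducible type. Moreover:
\begin{enumerate}
\item Twisting $\MM$ so that its characters of $T(k)$ are multiplied by $\nu\in X^W$ multiplies $\tau(\MM)$ by $\nu\circ\omega_1$, and leaves $\kappa(\MM)$ unchanged.
\item For each $y\in Y^W$, viewed as a character of $\hG$, we have $y\circ\tau(\MM)=\omega_1^{\langle\mu+\eta,y\rangle}$. Thus the central character of $\MM$ on units corresponds to the determinant of $\tau(\MM)$, up to the twist by $\eta$.
\item The fibers of $\MM\mapsto\tau(\MM)$ are stable under $\Omega_\ad$. The fiber over a $2N$-generic irreducible type $\tau$ is in bijection with the characters of $S_\tau/Z(\hG)$.
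\item There exist a $q$-restricted weight $\lambda$ and $w'\in W$ such that $\tau(\MM)=\tau(w',\lambda+\eta)$, and such that some $\Omega_\ad$-conjugate of $\MM$ contains $L(\lambda)^{U(k)}$ as a module over the Hecke algebra of $(\bG(k),U(k))$. If the center of $\bG$ is a torus, then $\MM$ itself contains it.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be a bound for the norm on $D$. The vectors $\bar\varepsilon_u$ lie in a finite set depending only on $\Phi$. Let $R'$ be a bound for their norms, and put $N=2(R'+2R)$. Suppose that $(q-w)x=\mu+\varepsilon_u$, where $w=w_u$, and put $z=\bar\mu/(q-1)$. Then
$$\bar x-z=(q-w)^{-1}\big(\bar\varepsilon_u+(w-1)z\big)=\frac{\bar\varepsilon_u+(w-1)\bar x}{q-1}.$$
The operator $(q-w)^{-1}$ has norm at most $1/(q-1)\leq2/q$. So if either $z$ or $\bar x$ lies in $D$, then $|\bar x-z|\leq N/q$.

If $\MM$ is $N$-generic, it follows that $\bar x\in D$. Hence $(\tau(\MM),\kappa(\MM))$ is the enhanced irreducible type with data $(x,w_u,\kappa_u)$ as in \eqref{galdata}. By Lemma \ref{match}, these data determine $\oO u$, and then they determine $\mu=(q-w)x-\varepsilon_u$ modulo $(q-1)X^W$. This proves injectivity.

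Conversely, let $(x,w,\kappa)$ be as in \eqref{galdata}, with $\bar x\in D_{2N}$. Choose $u$ with $(w_u,\kappa_u)=(w,\kappa)$, and put $\mu=(q-w)x-\varepsilon_u$. Then $z\in D_N$. The character $u\mu$ is nontrivial on every coroot, so $\chi_{u\mu,\emptyset}$ is supersingular. The corresponding twist class maps to the given enhanced type.

For (1), replacing $\mu$ by $\mu+\nu$ replaces $x$ by $x+\nu/(q-1)$. For (2), we have $(q-1)\langle x,y\rangle=\langle\mu+\varepsilon_u,y\rangle=\langle\mu+\eta,y\rangle$. For (3), conjugation by $\Omega_\ad$ preserves $\mu$ and the coset $\Omega_\ad u$, hence also $w_u$ and $\varepsilon_u$. The description of the fiber follows from the two preceding paragraphs.

For (4), we may conjugate $\MM$ so that it contains $\chi_{u\mu,\emptyset}$ with $u\in\mathcal U$. No conjugation is needed if the center is a torus, since then $\oO=\Omega_\ad$. The weight $\lambda=u\mu+(q-1)\nu_u$ satisfies $0<\langle\lambda,\alpha_i^\vee\rangle<q-1$ for $1\leq i\leq r$. On the line $L(\lambda)^{U(k)}$, the element $\T_t$ acts by $\lambda(t)^{-1}$, and the quadratic relations force the elements $\T_{n_i}$ to act by zero. So this line is the restriction of $\chi_{u\mu,\emptyset}$. Finally,
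$$u^{-1}(\lambda+\eta)=\mu+\varepsilon_u+(q-w_u)u^{-1}\nu_u,$$
which gives $\tau(\MM)=\tau(uw_uu^{-1},\lambda+\eta)$.
\end{proof}

\begin{remark}
When $F=\qp$ and the center is a torus, part (4) says that $L(\lambda)$ is one of the obvious weights attached to $\tau(\MM)$ in Section 9 of \cite{GHS18}. For $\GL_2(\qp)$ and $\eta=(1,0)$, it gives
$$\tau(\MM)=\big(\omega_2^{a+1}\oplus\omega_2^{p(a+1)}\big)\otimes\omega_1^{j}\qquad\text{when }L(\lambda)=\textnormal{Sym}^a\otimes{\det}^j,$$
which is the correspondence of \cite{Br03}. For $\SL_n(F)$, the fibers over $2N$-generic types have $n$ elements and are single $\Omega_\ad$-orbits, so they are $L$-packets in the sense of \cite{Koz16}. In general, the map depends on the choices of $\xi$, $\eta$ and $\mathcal U$, much as the functor of \cite{GK16} depends on the choice of a gallery.
\end{remark}

\begin{thebibliography}{GHS18}

\bibitem[Ab17]{Ab17} N. Abe, \emph{Extension between simple modules of pro-$p$-Iwahori Hecke algebras}, arXiv:1705.00728.

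\bibitem[BFM02]{BFM02} A. Borel, R. Friedman and J. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002).

\bibitem[BT71]{BT71} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. \textbf{12} (1971).

\bibitem[Br03]{Br03} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\qp)$ I}, Compositio Math. \textbf{138} (2003).

\bibitem[BP12]{BP12} C. Breuil and V. Pa\v{s}k\={u}nas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[CE04]{CE04} M. Cabanes and M. Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge Univ. Press, 2004.

\bibitem[Co10]{Co10} P. Colmez, \emph{Repr\'esentations de $\GL_2(\qp)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010).

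\bibitem[Cu70]{Cu70} C. Curtis, \emph{Modular representations of finite groups with split $(B,N)$-pairs}, in Lecture Notes in Math. \textbf{131}, Springer, 1970.

\bibitem[DR09]{DR09} S. DeBacker and M. Reeder, \emph{Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. \textbf{169} (2009).

\bibitem[DL76]{DL76} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[GHS18]{GHS18} T. Gee, F. Herzig and D. Savitt, \emph{General Serre weight conjectures}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[GK16]{GK16} E. Gro\ss e-Kl\"onne, \emph{From pro-$p$ Iwahori-Hecke modules to $(\varphi,\Gamma)$-modules, I}, Duke Math. J. \textbf{165} (2016).

\bibitem[GK20]{GK20} E. Gro\ss e-Kl\"onne, \emph{Supersingular Hecke modules as Galois representations}, Algebra Number Theory \textbf{14} (2020).

\bibitem[KP23]{KP23} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge Univ. Press, 2023.

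\bibitem[Kot88]{Kot88} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. \textbf{127} (1988).

\bibitem[Koz16]{Koz16} K. Kozio\l, \emph{Pro-$p$-Iwahori invariants for $\SL_2$ and $L$-packets of Hecke modules}, Int. Math. Res. Not. (2016); arXiv:1308.6239.

\bibitem[La21]{La21} T. Lanard, \emph{Sur les $\ell$-blocs de niveau z\'ero des groupes $p$-adiques II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

\bibitem[Lin23]{Lin23} Z. Lin, \emph{A Deligne-Lusztig type correspondence for tame $p$-adic groups}, arXiv:2306.02093.

\bibitem[Me09]{Me09} E. Meinrenken, \emph{Tilings defined by affine Weyl groups}, Pacific J. Math. \textbf{242} (2009); arXiv:0811.3880.

\bibitem[Oll10]{Oll10} R. Ollivier, \emph{Parabolic induction and Hecke modules in characteristic $p$ for $p$-adic $\GL_n$}, Algebra Number Theory \textbf{4} (2010).

\bibitem[Oll14]{Oll14} R. Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014).

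\bibitem[Sch26]{Sch26} T. Schmidt, \emph{Pro-$p$ Iwahori Hecke algebras and the dual Vinberg monoid}, arXiv:2602.02209.

\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Vig05]{Vig05} M.-F. Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\fpb$-representations}, Math. Ann. \textbf{331} (2005).

\bibitem[Vig17]{Vig17} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III}, J. Inst. Math. Jussieu \textbf{16} (2017).

\bibitem[Wa07]{Wa07} J.-L. Waldspurger, \emph{Une remarque sur les syst\`emes de racines}, J. Lie Theory \textbf{17} (2007).

\end{thebibliography}

\end{document}
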